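# Full and faithful completeness for tensorial logic with resource modalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melliès and Tabareau proved that families of multi-bracketed games form a model of tensorial logic with affine and exponential modalities. We construct a multi-bracketed game model that is the *free* model of this logic. Every morphism denotes a proof, and two proofs have the same denotation exactly when they are equal in all models. The theorem covers atoms, sums, both units, and any number of affine, relevant and exponential modalities applied to arbitrary formulas. It extends to all of propositional intuitionistic linear logic. We also show that no model obtained by the family construction is complete, even for provability.

## 1. Introduction

### Previous results

The main theorem of [MT07] states that the category Fam(B•) of families of pointed multi-bracketed games is a model of tensorial logic. The journal version [MT10] adds a relevant modality. These are soundness theorems. The closest completeness results I know are the following.

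- Melliès [M12] describes the free dialogue category by games and total innocent strategies. This is tensorial logic without modalities.
- Girard [Gi], Laurent [La] and Basaldella–Faggian [BF] prove completeness for polarized systems. There the exponential is absent or tied to a change of polarity.
- Melliès [M05] gives a fully complete model of propositional linear logic. This is a definability theorem for involutive negation.
- Murawski–Ong [MO] describe free symmetric monoidal closed categories by games, without additives or modalities. The recent works [AHH, TAH] also concern multiplicative fragments. R. Hasegawa [Ha] obtains a partial coherence theorem with exponentials, leaving the units open.

### What is new

Sections 2–4 define the logic, *winning strategies*, and an equivalence ≈ called *homotopy*. Winning strategies are finite total innocent strategies subject to resource conditions, chiefly the multi-bracketing condition of [MT07]. Homotopy is generated by one permutation rule.

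**Theorem.** Consider tensorial logic with any set of affine, relevant and exponential modalities, optionally extended by ⊸, & and ⊤. There is a computable map π ↦ σ_π from proofs to winning strategies with the following properties.

1. **Model.** Formulas and homotopy classes of winning strategies form a model 𝒢. On the underlying innocent strategies, composition is Hyland–Ong composition.
2. **Fullness.** Every winning strategy is homotopic to σ_π for a cut-free proof π.
3. **Faithfulness.** σ_π ≈ σ_π′ if and only if π and π′ have the same denotation in every model.
4. **Canonicity.** On tensorial sequents whose modalities are applied only to atoms and negations, homotopy is equality.
5. **Decidability.** Equality of proofs is decidable for the sequents in 4, and for all sequents not containing 0 or ⊤.

In particular 𝒢 is free: every model receives a unique functor from 𝒢 preserving the interpretation of formulas and rules.

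Section 8 shows that 2 and 3 both fail for Fam(B•). Our strategies are total, so 𝒢 does not carry the fixpoint operator that [MT07] has in addition to the logic.

### Borrowed ideas

I use focusing and patterns [An, Ze], strategies as Böhm trees [HO, Cu], and hereditary substitution [WCPW]. The idea of homotopy comes from asynchronous games [M05]. Faithfulness is proved by normalization by evaluation [BS, Fi]; see [Ve] for a substructural instance. We carry it out in the algebras of a commutative theory [Ko], using Day convolution [Da].

## 2. The logic and its models

Fix a set of *modes*, each declared affine, relevant or exponential. Formulas are

A ::= X | 0 | 1 | A⊕A | A⊗A | ¬A | !ₘA.

Sequents have the form Γ ⊢ A or Γ ⊢ ⊥, where ⊥ stands for the empty right-hand side. The rules are:

- axiom, cut, exchange, and the intuitionistic linear rules for 0, 1, ⊕, ⊗;
- from Γ,A ⊢ ⊥ infer Γ ⊢ ¬A, and from Γ ⊢ A infer Γ,¬A ⊢ ⊥;
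- dereliction for each mode, and promotion from !ₘΓ ⊢ A to !ₘΓ ⊢ !ₘA;
- weakening for affine and exponential modes, and contraction for relevant and exponential modes.

One affine and one exponential mode give the calculus of [MT07]. We allow the left rules for 0 and ⊕ with ⊥ on the right; these are derivable there through ¬1.

We may add any of ⊸, &, ⊤ with their usual rules. All arguments apply to each such choice. They also apply with ¬ and ⊥ omitted, which gives intuitionistic linear logic.

A *model* is a symmetric monoidal category 𝒞 with:

- finite coproducts over which ⊗ distributes, and an object for each atom;
- an object ⊥ and natural bijections 𝒞(Z⊗A,⊥) ≅ 𝒞(Z,¬A);
- internal homs, binary products or a terminal object, if the corresponding connective is present;
- for each mode, an adjunction Fₘ ⊣ Uₘ with Fₘ: ℳₘ → 𝒞 strong symmetric monoidal.

For affine m, the unit of ℳₘ is terminal. For relevant m, ℳₘ has a natural, monoidal, coassociative and cocommutative diagonal. For exponential m, ℳₘ is cartesian. We put !ₘ = FₘUₘ, and write ι and ε for the unit and counit.

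Let Z = !ₘB₁⊗⋯⊗!ₘBₖ ≅ Fₘ(UₘB₁⊗⋯⊗UₘBₖ). The *promotion* f†: Z → !ₘB of f: Z → B is the Fₘ-image of its transpose. We use these standard facts.

**(P)** We have εf† = f and ε† = id. Let h be a map between such objects Z that is a tensor of promoted maps, or is built from exchange, weakening and contraction. Then h is an Fₘ-image. Hence (fh)† = f†h, and h commutes with whatever weakening and contraction the mode has.

## 3. Games

### Arenas

A *port* is a formula X, ¬A, A⊸B, A&B or ⊤, called *linear*, or a formula !ₘA, called *of mode m*. It is *weakenable* or *contractible* if it admits the corresponding rule. The *body* b(L) of a linear port is L itself, and b(!ₘA) = A. We write ε: ⟦L⟧ → ⟦b(L)⟧ for the identity or the counit accordingly.

Each formula A has a finite set Pat(A) of *patterns*. Each pattern p carries a list |p| of ports.

- A port L has one pattern, carrying L.
- The formula 1 has one pattern, carrying nothing, and 0 has no pattern.
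- Pat(A⊕B) is the disjoint union.
- Pat(A⊗B) is the product, with lists concatenated.

Interpreting lists by tensor products, distributivity gives in every model

(1)  ⟦A⟧ ≅ ⊕ₚ ⟦|p|⟧, with injections inₚ.

Each port has a finite set of *requests*. A request r carries a list |r| of ports and a *result* Gᵣ. The result is a *goal*, meaning a formula or a *sort*. The sorts are ⊥ and a symbol X̂ for each atom, with ⟦X̂⟧ = ⟦X⟧.

| Port | Requests | Ports carried | Result |
|---|---|---|---|
| X | one | none | X̂ |
| ¬A | Pat(A) | those of the pattern | ⊥ |
| A⊸B | Pat(A) | those of the pattern | B |
| A₁&A₂ | r = 1, 2 | none | Aᵣ |
| ⊤ | none | | |
| !ₘA, with A a linear port | as for A | as for A | as for A |
| any other !ₘA | one | none | A |

In every model, evaluation maps evᵣ: ⟦b(L)⟧⊗⟦|r|⟧ → ⟦Gᵣ⟧ induce bijections, natural in Z,

(2)  𝒞(Z,⟦b(L)⟧) ≅ ∏ᵣ 𝒞(Z⊗⟦|r|⟧,⟦Gᵣ⟧).

The arena of Γ ⊢ G is as follows. Opponent (O) opens with a pattern of ⊗Γ, regarded as a request with result G. The ports carried by a move enable the other player to make requests on them. A request whose result is a formula is a *question*, and enables the patterns of that formula as *answers*. A request whose result is a sort is a *jump*.

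### Strategies

As usual, we present a finite total innocent strategy by its tree of Proponent views. The *current goal* in a view is the result of its last O-request. Proponent (P) may answer that request, make a jump whose sort is the current goal, or ask a question.

Name the ports of O by variables. We write |p| and |r| also for lists of fresh variables of the given types. A *term of goal G* is a finite tree of one of the following forms.

- An answer ret p⟨u₁,…,uₖ⟩, where G is a formula and p ∈ Pat(G).
- A jump x.r⟨u₁,…,uₖ⟩, where r is a request on x and Gᵣ = G is a sort.
- A question x.r⟨u₁,…,uₖ⟩ ▸ w, where r is a request on x and Gᵣ is a formula.

The variable x is the *head*. The node has one *slot* uᵢ for each port in |p| or |r|. This slot inherits the mode or linearity of that port, and its *options* are the requests on that port. A question also has a *return slot* w, which is linear. Its options are the patterns q of Gᵣ, and for these we put G_q = G.

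Each slot is filled by a *branching*. If the slot has options, this is a family {q ⇒ t_q}, in which t_q has goal G_q and the variables |q| are bound in t_q.

If the slot has no options, the branching is **drop S**, for a set S of non-weakenable variables in scope. These count as free occurrences. This adds two moves to the arena: O may *inspect* a slot on which it cannot otherwise play, and P declares the resources abandoned there. Erasing these declarations gives the *underlying innocent strategy*.

A *strategy* on Γ ⊢ G is a family (tₚ), indexed by Pat(⊗Γ), of terms of goal G, with the free variables of tₚ among |p|.

### Plays and winning

A *play* of a strategy is a finite sequence of *rounds*, each an O-move followed by a P-move.

In the first round, O chooses p and P plays the top node of tₚ. In a later round, O selects a slot created in an earlier round, called the *parent* round. O then chooses an option q, or inspects the slot if there is none. P replies with the top node of t_q, or with the drop. O may select a non-contractible slot of a given round at most once.

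Each round creates fresh copies of its ports and slots. A variable refers to the copy created in the ancestor round, possibly the current one, where its binder was played. A round *uses* its head, or the members of its drop.

Following [MT07], each non-weakenable port of O and each non-weakenable slot opens a query, which its first use closes. For an interval I of consecutive rounds, let:

- κ⁺(I) count the non-weakenable slots created in I and not selected in I;
- κ⁻(I) count the non-weakenable ports of O created in I and not used in I.

A strategy is **winning** if it satisfies the following conditions.

- **(W1)** Every variable free in a slot of mode m has mode m.
- **(W2)** No play uses a non-contractible port twice.
- **(W3)** In every interval of every play, κ⁺(I) = 0 implies κ⁻(I) = 0.
- **(W4)** A relevant variable free in {q ⇒ t_q} is free in every t_q.

Condition (W1) is a visibility condition, and (W3) is the well-bracketing condition of [MT07]. Condition (W4) is vacuous for the logic of that paper.

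Call a tree *correct* if it satisfies (W1) and the following local conditions.

- **(C2)** At each node, a non-contractible variable occurs free in at most one of the head and the slots.
- **(C3)** In each branching {q ⇒ t_q}, every non-weakenable variable that belongs to |q|, or is free in the branching, is free in t_q. The root family of a strategy counts as a branching.

**Proposition 1.** A strategy is winning if and only if it is correct.

*Proof.* Suppose it is correct. Then (W1) and (W4) hold.

For (W2), let two rounds use the same non-contractible port x, and let d be their nearest common ancestor. If d is one of the two, then x is the head at d and is also free in a slot, contrary to (C2). Otherwise two distinct children of d select slots in which x is free. By (C2) they select the same slot, which is therefore contractible. Then (W1) makes x contractible, a contradiction.

For (W3), let κ⁺(I) = 0 and let x be a non-weakenable port created in I. By (C3), x is free in the term played when it is created. Suppose x is free in the tree played at a round of I, but is not used in that round. Then x is free in some slot, which is non-weakenable by (W1). This slot is selected later in I. By (C3), x is free in the smaller tree played then. Since trees are finite, x is used in I.

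Conversely, suppose the strategy is winning. If (C2) fails at a node, O plays down to that node and then down to each of the two occurrences. This violates (W2).

For (C3), fix a non-weakenable variable x and define *avoiding x* inductively.

- A term avoids x if its head is not x and all its non-weakenable slots avoid x.
- {q ⇒ t_q} avoids x if some t_q does.
- drop S avoids x if x ∉ S.

Any tree in which x is not free avoids x.

The branch t that binds x does not avoid x. Otherwise O could play down to t, and from there select each new non-weakenable slot once, always choosing an avoiding branch. This process ends, and the interval starting at t has κ⁺ = 0 and κ⁻ > 0. In particular x is free in t. For relevant x, (W4) now gives (C3).

For linear x, we show by descent from t that no subtree in which x is free avoids x. Suppose a node does not avoid x, and x is free in its slot u. By (C2), x is neither the head nor free in another slot. Hence u does not avoid x. If u = {q ⇒ t_q}, then no t_q avoids x, so x is free in all of them. This proves the claim and (C3). ∎

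## 4. Interpretation and homotopy

A *context* is a finite set of variables typed by ports. Commas denote disjoint unions, and we suppress the names and order of variables. Write Γ⁻ for the non-weakenable part of Γ.

A *renaming* ρ: Δ → Γ is a type-preserving function under which each non-weakenable variable has at least one preimage, and each non-contractible variable has at most one. Contexts and renamings form a symmetric monoidal category **Ctx**. The contexts all of whose variables have mode m form a full monoidal subcategory **Ctx**ₘ.

Let T_G(Γ) be the set of correct terms of goal G whose free variables include Γ⁻ and lie in Γ. Define V_L(Γ) in the same way for branchings at a port L. If L has mode m, we define V_L(Γ) only for Γ in **Ctx**ₘ. Renamings preserve correctness, so T_G and V_L are functors.

There are four *constructors*. In the following list uᵢ ∈ V_{Lᵢ}(Γᵢ).

1. From tᵣ ∈ T_{Gᵣ}(Δ,|r|), form {r ⇒ tᵣ} ∈ V_L(Δ).
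2. Form ret p⟨ū⟩ ∈ T_A(Γ₁,…,Γₖ).
3. Form the jump x.r⟨ū⟩ ∈ T_{Gᵣ}(x,Γ₁,…,Γₖ).
4. If Gᵣ = C is a formula, call c = x.r⟨ū⟩ a *call* with context Γ_c = (x,Γ₁,…,Γₖ). From tₚ ∈ T_G(Δ,|p|), for p ∈ Pat(C), form c ▸ₚ tₚ := c ▸ {p ⇒ tₚ} ∈ T_G(Γ_c,Δ).

**Convention.** An empty family in context Δ denotes drop Δ⁻. All formulas below include the empty cases under this convention.

The constructors are natural in their contexts. By correctness, every element of V_L(Δ) is an instance of the first constructor. Every correct term is a renaming of an instance of another: give each slot a separate copy of its free variables.

In a model, a renaming ρ: Δ → Γ determines a structural map ⟦ρ⟧: ⟦Γ⟧ → ⟦Δ⟧. This is functorial by the usual coherence of weakening and contraction. Interpret trees as follows.

- ⟦{r ⇒ tᵣ}⟧ corresponds to (⟦tᵣ⟧)ᵣ under (2), and is then promoted if L has a mode.
- ⟦ret p⟨ū⟩⟧ = inₚ ∘ ⊗ᵢ⟦uᵢ⟧.
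- ⟦x.r⟨ū⟩⟧ = evᵣ ∘ (ε ⊗ ⊗ᵢ⟦uᵢ⟧), for both jumps and calls.
- ⟦c ▸ₚ tₚ⟧ = [⟦tₚ⟧]ₚ ∘ (⟦c⟧⊗id), where brackets denote copairing through (1).

Precisely, we apply these clauses with each slot in the context of its free variables, and precompose with the structural map. Each clause is natural in its contexts, by (1), (2) and (P). Induction on trees therefore gives ⟦ρt⟧ = ⟦t⟧∘⟦ρ⟧, and shows that the clauses hold in arbitrary contexts. A winning strategy denotes the copairing of its terms.

A *frame* K[−] is an instance of constructor 2, 3 or 4 with one linear slot left open. That slot may be the return slot. Let Γ_K be the context of the rest of the frame, and let q range over the options of the open slot.

**Definition.** *Homotopy* is the least equivalence on the sets T_G(Γ) and V_L(Γ) that is closed under renamings and constructors and contains

**(H)**  K[{q ⇒ c ▸ₚ t_pq}] ≈ c ▸ₚ K[{q ⇒ t_pq}].

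Here t_pq ∈ T_{G_q}(Δ,|p|,|q|), and both sides have context (Γ_K,Γ_c,Δ). Strategies are homotopic if their components are.

Thus a question asked in every branch of a linear slot may instead be asked just before the slot is created.

**Lemma 2.** Homotopic trees have the same denotation in every model.

*Proof.* It suffices to check (H). No promotion is applied to the open slot. So K determines, for every object Z, an operation

Φ: ∏_q 𝒞(Z⊗⟦|q|⟧,⟦G_q⟧) → 𝒞(⟦Γ_K⟧⊗Z,⟦G⟧),

natural in Z. Put g_q = [⟦t_pq⟧]ₚ and h = ⟦c⟧⊗id_Δ. By naturality along h, the left side of (H) denotes Φ(g)∘(id⊗h). By naturality along the injections, Φ(g) is the copairing over p of the maps Φ((⟦t_pq⟧)_q). So the right side has the same denotation. ∎

## 5. Composition and definability

**Lemma 3.** There are computable operations as follows, satisfying the stated equations in every model.

(a) Given t ∈ T_G(Δ,y₁:L₁,…,yₖ:Lₖ) and uᵢ ∈ V_{Lᵢ}(Γᵢ), there is t[ū] ∈ T_G(Δ,Γ₁,…,Γₖ) with

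⟦t[ū]⟧ = ⟦t⟧ ∘ (id ⊗ ⊗ᵢ⟦uᵢ⟧).

(b) Given t ∈ T_A(Γ) and sₚ ∈ T_G(Δ,|p|) for p ∈ Pat(A), there is t▷s ∈ T_G(Γ,Δ) with

⟦t▷s⟧ = [⟦sₚ⟧]ₚ ∘ (⟦t⟧⊗id).

*Proof.* Use induction on a bound n for the sizes of the Lᵢ, or of A. For each n we prove (a) and then (b), each by an inner induction on the height of t.

(a) Write t = ρt₀ with t₀ a constructor instance. Give each preimage of yᵢ its own copy of uᵢ. If yᵢ has no preimage, then Lᵢ and all variables of Γᵢ are weakenable. If it has several, they are all contractible. So there is a renaming ρ′ that acts as ρ over Δ and sends the copies of Γᵢ to Γᵢ. By (P), it suffices to substitute the copies in t₀ and apply ρ′.

In t₀, each variable to be replaced is the head or belongs to the context of exactly one slot. Substitute in the branches of each slot by the inner induction, and rebuild the branching in its new context. A slot of mode m keeps a context of mode m, because Γᵢ has mode m whenever Lᵢ does. The equation for the slot follows from (P) and the naturality of (1) and (2).

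If no head is to be replaced, we are done. Otherwise the node is now y.r⟨v̄⟩ or y.r⟨v̄⟩ ▸ₚ sₚ, and y:L is to be replaced by {r ⇒ tᵣ}. Return respectively

tᵣ[v̄]  or  tᵣ[v̄] ▷ s.

The ports of r are proper subformulas of L, and so is its result when that is a formula. Thus the outer induction applies. The equation follows from εf† = f and (2).

(b) Put

- (ret p⟨ū⟩)▷s = sₚ[ū],
- (c ▸_q t_q)▷s = c ▸_q (t_q▷s),
- (ρt₀)▷s = (ρ,id)(t₀▷s).

The first clause uses (a) for subformulas of A. The equations follow from (a) and the coproduct laws. ∎

The *composite* of σ = (tₚ) on A ⊢ B and τ on B ⊢ C is σ;τ = (tₚ▷τ)ₚ. It is winning by Proposition 1.

**Lemma 4.** The underlying innocent strategy of σ;τ is the Hyland–Ong composite of those of σ and τ.

*Proof.* Define simple types over a base type o, reading lists as products:

L° = ∏ᵣ (|r|° × k(Gᵣ) → o),  k(A) = ∏ₚ (|p|° → o),  k(sort) = 1.

Translate a term of goal G into a λ-term of type o with an extra variable z of type k(G):

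(ret p⟨ū⟩)° = zₚ ū°,  (x.r⟨ū⟩)° = xᵣ(ū°,()),  (x.r⟨ū⟩ ▸ w)° = xᵣ(ū°,w°).

A branching at a port becomes the tuple of the terms λ(|r|,z).tᵣ°. At a return slot, or at the root, it becomes the tuple of the terms λ|p|.tₚ°. A drop becomes the empty tuple.

Then σ gives a long normal form σ°: k(B) → k(A). The arena of this type is our arena without inspections, and the Böhm tree of σ° is σ without drops.

Each clause in Lemma 3 translates to a clause of substitution or to β-reduction at the head. The same induction therefore gives t[ū]° =_β t°[ū°/ȳ] and (t▷s)° =_β t°[s°/z]. Hence (σ;τ)° =_β σ°∘τ°.

Innocent strategies form a cartesian closed category, in which a long normal form denotes the strategy whose tree of views is its Böhm tree [HO, Cu]. The lemma follows. ∎

**Proposition 5.** Every winning strategy has, uniformly in all models, the denotation of a cut-free proof. Conversely, from a proof π one can compute a winning strategy σ_π with ⟦σ_π⟧ = ⟦π⟧ in every model.

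*Proof.* For the first claim, use Proposition 1 and read the sort X̂ as the formula X. Renamings are structural rules, and each constructor is a cut-free derived rule with the stated denotation:

- A family over patterns is obtained by the left rules for 0, 1, ⊕ and ⊗.
- A branching at a port adds the right rule for ¬, ⊸, & or ⊤ where appropriate, and promotion if there is a mode.
- An answer uses the right rules for 1, ⊕ and ⊗.
- A jump or question uses these rules together with dereliction and the left rule or atomic axiom for its head.

For the converse, define copycats by induction on the type of x. Put cc_x = {r ⇒ e_{x,r}}, where

- e_{x,r} = x.r⟨cc_{|r|}⟩ for a jump;
- e_{x,r} = x.r⟨cc_{|r|}⟩ ▸ₚ ret p⟨cc_{|p|}⟩ for a question.

By the same induction, ⟦e_{x,r}⟧ = evᵣ∘(ε⊗id) and ⟦cc_x⟧ = id, using ε† = id. Now proceed by induction on π.

- The axiom is (ret p⟨cc_{|p|}⟩)ₚ.
- Cut is Lemma 3(b), applied for each pattern of the two contexts.
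- Exchange and the left rules for 0, 1, ⊕, ⊗ reindex families. Weakening and contraction are renamings.
- For the right rules of ¬, ⊸, &, ⊤, the premises supply a family (tᵣ) for each pattern of the context. Take ret⟨{r ⇒ tᵣ}⟩.
- Promotion is treated in the same way. If the promoted formula A is a linear port, first replace the premise t by the family tᵣ = t▷e_{x,r}, where x:A.

Each remaining rule has the denotation of cuts against one of the following sequents.

- A,B ⊢ A⊗B, Aᵢ ⊢ A₁⊕A₂ and ⊢ 1. These are given by answers with copycat slots.
- ¬A,A ⊢ ⊥, A⊸B,A ⊢ B and A₁&A₂ ⊢ Aᵢ. These are given by the terms e_{x,r}.
- !ₘA ⊢ A. This is given by ret⟨{r ⇒ e_{x,r}}⟩ if A is a linear port, and by the unique e_{x,r} otherwise. ∎

## 6. Faithfulness

We construct one model in which the denotation of a tree determines its homotopy class.

### Call algebras

A *call algebra* is a functor E: **Ctx** → **Set** with, for every call c of result C, operations

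c▸ : ∏_{p∈Pat(C)} E(Δ,|p|) → E(Γ_c,Δ).

These must be natural in Δ and in the contexts of the arguments of c, and satisfy three laws.

- **(A1)** Calls with the same head and request, and homotopic arguments, give the same operation.
- **(A2)** c′ ▸_q (c ▸ₚ a_pq) = c ▸ₚ (c′ ▸_q a_pq).
- **(A3)** If c′[−] is a call with one linear argument left open, then

  c′[{q ⇒ c ▸ₚ t_pq}] ▸ⱼ aⱼ = c ▸ₚ (c′[{q ⇒ t_pq}] ▸ⱼ aⱼ).

Call algebras and their homomorphisms form a many-sorted variety 𝒜. It has products and coproducts, and objects can be presented by generators and relations.

For each goal G, the quotient N_G = T_G/≈ is a call algebra. Indeed (A1) is closure under constructors, while (A2) and (A3) are instances of (H).

**Lemma 6.** 𝒜 is a model, with ⟦⊥⟧ = N_⊥ and ⟦X⟧ = N_X̂.

*Proof.* Call a natural family

E₁(Γ₁) × ⋯ × Eₙ(Γₙ) → E(Γ₁,…,Γₙ)

*multilinear* if it commutes with all operations c▸ in each argument separately. For n = 0 this means an element of E(∅). These maps form a symmetric multicategory.

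For an algebra E′, the shifted functor E′(Γ,−) is again an algebra. Put

(E⊸E′)(Γ) = 𝒜(E, E′(Γ,−)),  (c ▸ₚ fₚ)(a) = c ▸ₚ fₚ(a).

The map c ▸ₚ fₚ is a homomorphism by (A2), and the algebra laws for E⊸E′ hold pointwise. Currying identifies multilinear maps E₁,…,Eₙ,E → E′ with multilinear maps E₁,…,Eₙ → E⊸E′.

Generators and relations give a universal multilinear map E₁,…,Eₙ → E₁⊗⋯⊗Eₙ. By currying, it remains universal in the presence of further arguments. So 𝒜 is symmetric monoidal closed. This provides all the structure except the modalities.

Let ℳₘ = [**Ctx**ₘ,**Set**], with Day convolution.

- If m admits weakening, the empty context is initial. The unit **Ctx**ₘ(∅,−) is then terminal.
- If m admits contraction, the renaming ∇: (Γ,Γ) → Γ gives a diagonal a ↦ ∇(a⊗a). It is natural, monoidal, coassociative and cocommutative, by the corresponding properties of ∇.
- If m admits both, disjoint union is a coproduct in **Ctx**ₘ. Day convolution is then the cartesian product.

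Let Uₘ: 𝒜 → ℳₘ forget the operations and restrict to **Ctx**ₘ. It has a left adjoint Fₘ, given by generators and relations.

By currying and adjunction, a multilinear map with an argument FₘY is the same as a family that is merely natural in an argument from Y, and multilinear in the others. Hence FₘY⊗FₘY′ and Fₘ(Y⊗Y′) have the same universal property, and likewise for the units. The resulting isomorphisms match ιa⊗ιb with ι(a⊗b). They are coherent, as one checks on these generators. So Fₘ is strong symmetric monoidal. ∎

For the rest of this section, denotations are taken in 𝒜. For a linear port, ι denotes the identity.

### Reading a tree back from its denotation

By induction on formulas we define:

- homomorphisms ↓_G: ⟦G⟧ → N_G, equal to the identity when G is a sort;
- natural maps θ_L: ⟦b(L)⟧(Δ) → V_L(Δ)/≈, for those Δ where V_L is defined;
- elements n_x ∈ ⟦b(L)⟧(x), for x:L.

We abbreviate

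↑_Γ = ⊗_{x∈Γ} ιn_x ∈ ⟦Γ⟧(Γ),  ↑ₚ = inₚ(↑_{|p|}).

First put

θ_L(v) = {r ⇒ ↓_{Gᵣ} evᵣ(v ⊗ ↑_{|r|})}.

This uses only sorts and proper subformulas of L. Suppose L is linear and θ_L(vₚ) = {r ⇒ t_pr}. Since evᵣ and ↓_{Gᵣ} are homomorphisms,

(3)  θ_L(c ▸ₚ vₚ) = {r ⇒ c ▸ₚ t_pr}.

**Extension principle.** Let E be an algebra, and let

f: ∏ᵢ (V_{Lᵢ}(Γᵢ)/≈) → E(Γ₁,…,Γₖ)

be natural. Suppose that, in each argument whose port is linear,

f(…,{q ⇒ c ▸ₚ t_pq},…) = c ▸ₚ f(…,{q ⇒ t_pq},…).

Then there is a homomorphism f̃: ⊗ᵢ⟦Lᵢ⟧ → E with

(4)  f̃(ιv₁⊗⋯⊗ιvₖ) = f(θv₁,…,θvₖ).

Indeed, by (3) the right side of (4) commutes with calls in each linear argument. It is natural in the other arguments. So it extends by the universal properties in Lemma 6.

To define n_x, apply this principle, for each request r on x, to

- f(ū) = x.r⟨ū⟩ if r is a jump;
- f(ū) = x.r⟨ū⟩ ▸ₚ ↑ₚ if r is a question.

In both cases the target is the shifted algebra ⟦Gᵣ⟧(x,−). The hypothesis holds by (H) for jumps, and by (A1) and (A3) for questions.

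Each f̃ is an element of (⟦|r|⟧⊸⟦Gᵣ⟧)(x). By (2), ⟦b(L)⟧ is the product over r of these internal homs. So there is a unique n_x with

(5)  evᵣ(n_x⊗a) = f̃(a) for each request r.

Again, only sorts and proper subformulas of L were used.

Finally, define ↓_A on the summand ⟦|p|⟧ of (1) by extending f(ū) = ret p⟨ū⟩. The hypothesis is (H). This uses θ only for the ports of A, so the induction is well founded.

**Proposition 7.** For every t ∈ T_G(Γ), the element ↓_G(⟦t⟧(↑_Γ)) is the homotopy class of t.

*Proof.* We first record two identities. For a renaming ρ: Δ → Γ,

(6)  ⟦ρ⟧(↑_Γ) = ρ↑_Δ.

For weakening and contraction this follows from their descriptions in Lemma 6. For exchange it is immediate, and these generate all renamings.

For Δ of mode m and g: ⟦Δ⟧ → E,

(7)  g†(↑_Δ) = ι(g(↑_Δ)).

Indeed, ↑_Δ corresponds to ιn with n = ⊗ₓ n_x. The transpose of g sends n to g(ιn), and its Fₘ-image sends ιn to ιg(ιn).

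We prove the proposition by induction on trees, together with the following claim:

> For u ∈ V_L(Δ), there is v such that ⟦u⟧(↑_Δ) = ιv and θ_L(v) is the class of u.

By (6) and naturality, it suffices to treat constructor instances.

*Branching.* Let u = {r ⇒ tᵣ}, let g correspond to (⟦tᵣ⟧)ᵣ under (2), and put v = g(↑_Δ). Then ⟦u⟧(↑_Δ) = ιv, by (7) if there is a mode. Also evᵣ(v⊗↑_{|r|}) = ⟦tᵣ⟧(↑_{Δ,|r|}). The induction hypothesis gives θ_L(v) = [u]. If there are no requests, both sides are the class of drop Δ⁻.

*Answer.* The claim for the slots and (4) give ↓(⟦ret p⟨ū⟩⟧(↑)) = [ret p⟨ū⟩].

*Jump.* We have ε(ιn_x) = n_x. The claim for the slots, with (5) and (4), gives ⟦x.r⟨ū⟩⟧(↑) = [x.r⟨ū⟩].

*Question.* The same calculation gives ⟦c⟧(↑_{Γ_c}) = c ▸ₚ ↑ₚ. Put g = [⟦tₚ⟧]ₚ. Since g and ↓ are homomorphisms and ⊗ is multilinear,

↓g((c ▸ₚ ↑ₚ) ⊗ ↑_Δ) = c ▸ₚ ↓g(↑ₚ ⊗ ↑_Δ) = c ▸ₚ ↓⟦tₚ⟧(↑_{Δ,|p|}).

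By the induction hypothesis, this is the class of c ▸ₚ tₚ. ∎

## 7. Proof of the theorem

By Lemma 2 and Proposition 7, two winning strategies are homotopic exactly when they have the same denotation in all models. With Proposition 5, this proves **parts 2 and 3**.

**Part 1.** The homotopy classes on A ⊢ B are now in bijection with the proofs of A ⊢ B modulo equality in all models. By Lemma 3, composition corresponds to cut. It is therefore well defined on classes and associative, with the copycats as identities. Lemma 4 identifies it with Hyland–Ong composition.

The monoidal structure, distributive coproducts, negation with ⊥ = ¬1, optional connectives, and symmetric monoidal comonads !ₘ are all given by operations on proofs. Their defining equations hold in 𝒢 because they hold in every model.

It remains to provide the adjunctions. Let ℳₘ be the full subcategory of !ₘ-coalgebras in 𝒢 on the finite tensor products of cofree coalgebras. Its forgetful functor is strong symmetric monoidal, and has the cofree functor as right adjoint.

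In any model these coalgebras have the form (FY,Fι). Their weakening and contraction maps are F-images, and hence coalgebra maps. A coalgebra map f: FY → FY′ satisfies

Fι∘f = F(Uf∘ι).

Both Fι and the right side commute with weakening and contraction, and Fι is a split monomorphism. So f commutes with them too.

These equations transfer to 𝒢. Thus the structural maps of mode m are natural and monoidal on ℳₘ. They give a terminal unit in the affine case and the required diagonal in the relevant case. In the exponential case they are a natural monoidal commutative comonoid structure, which makes the tensor cartesian.

The map σ ↦ ⟦σ⟧ is the required functor to any model. It is unique because every morphism of 𝒢 comes from a proof.

**Part 4.** Renamings preserve types. So any instance of (H) contributing to a homotopy on a sequent has a call c whose head type is a subformula of that sequent. Under the hypothesis of part 4, every request on such a port is a jump. No instance exists.

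**Part 5.** In the case of part 4, compute σ_π and σ_π′ and compare them.

Now suppose the sequent contains neither 0 nor ⊤. Then every slot has options. Give a node weight one plus the sum of the weights of its slots, and give a branching the maximum weight of its branches. The two sides of (H) have the same weight and the same free variables.

Homotopy is then generated by replacing a subtree that is a renamed side of (H) by the other side. Whether two trees differ by such a replacement is a finite check: by naturality, the contexts in (H) may be taken to be copies of sets of variables in scope. Weight bounds height, so the sequent has only finitely many strategies of a given weight. Homotopy is therefore connectivity in a computable finite graph. ∎

## 8. Examples, and the limits of the family construction

**Drops carry information.** The sequent X ⊢ ¬0⊗¬0 has exactly two winning strategies:

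ret⟨drop{x}, drop ∅⟩  and  ret⟨drop ∅, drop{x}⟩.

By parts 3 and 4, the corresponding proofs differ in some model. Their underlying innocent strategies are equal.

**Homotopy is nontrivial.** Let e be exponential. The strategies on !ₑ(1⊕1) ⊢ 1⊕1 are the binary trees with leaves labelled by the two answers. Rule (H) becomes

(a·b)·(c·d) ≈ (a·c)·(b·d).

So this hom-set of the free model is the free medial magma on two generators. It is infinite, since the number of leaves is invariant.

In Fam(B•) the modalities act pointwise and fix the unit, so the corresponding hom-set is finite. That model is therefore not faithful.

**Proposition 8.** There is an unprovable atom-free sequent that has a morphism in every model of the form Fam(𝒟) with the pointwise tensor, whatever its exponential modality.

*Proof.* Consider

!ₑ(A⊕B) ⊢ (A⊗A) ⊕ (B⊗B).

The functor sending a family to its index set is strong monoidal into (**Set**,×). It therefore sends the contraction of !ₑ(A⊕B) to a diagonal map. Hence the composite

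(ε⊗ε)∘contraction: !ₑ(A⊕B) → (A⊕B)⊗(A⊕B)

reaches only indices of the form (j,j). It thus factors through (A⊗A)⊕(B⊗B).

Take A = ¬1 and B = ¬1⊗¬1, and suppose there is a winning strategy. Let O select every slot exactly once. Let O answer the first question with the pattern of A, and all later questions with the pattern of B. The number of ports of type ¬1 created by O is then zero or odd.

P gives exactly one answer, which has two or four slots. Each of these leads, after some questions, to exactly one jump to an O-port of type ¬1. There are no drops. The whole play has κ⁺ = 0, so by (W2) and (W3) each such port is used exactly once. Their number is therefore two or four, a contradiction. By Proposition 5, the sequent is unprovable. ∎
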